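\documentclass[aps,pre]{revtex4}
\usepackage{amssymb, amsmath}

\begin{document}

\title{Non-monotonic decay of the Loschmidt echo in any number of dimensions\\ and beyond the Ehrenfest time}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine when the Loschmidt echo (LE) of a wave packet crossing a localized potential decays monotonically. For a fast particle, in any dimension and for any shape and phase shift of the potential, we prove that the decay is monotonic under every longitudinal stretching of the potential if and only if one explicit inequality holds. For Gaussian barriers the criterion reveals a critical dimension. Non-monotonic decay, previously attributed to quasi-one-dimensional systems, occurs in two and three dimensions at every transverse width, whereas in four or more dimensions sufficiently narrow barriers give monotonic decay at every length and phase shift. For a one-dimensional well we prove a formula for the LE whose error is small uniformly in time. It supplies error bounds for the known Gaussian decay laws, fixes their prefactors, and gives the times and heights of revivals that they miss.
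\end{abstract}

\maketitle

\section{Introduction}

Peres \cite{Peres} proposed to judge the stability of quantum motion by evolving one state under two slightly different Hamiltonians, $\hat H_1$ and $\hat H_2=\hat H_1+V$. The resulting measure is the {\it Loschmidt echo} (LE),
\begin{equation}
M(t)=|f(t)|^2,\qquad f(t)=\langle\Psi_1(t)|\Psi_2(t)\rangle,\qquad \Psi_j(t)=e^{-i\hat H_jt/\hbar}\Psi_0 .
\end{equation}
Its decay regimes are reviewed in Refs.~\cite{GPSZ,GW}.

Goussev \cite{Goussev} studied the LE of a Gaussian wave packet perturbed by a localized potential, at times short compared to the Ehrenfest time. Within the thawed Gaussian approximation he found that in one dimension $M(t)$ dips and recovers at each crossing of the potential, and that in closed systems it has an envelope $\exp[-(t/\tau)^2]$. From simulations in two dimensions he concluded that the non-monotonicity belongs to quasi-one-dimensional systems, in which the barrier is much wider than the wave packet. Scattering by such barriers was later described in the eikonal approximation \cite{GR}, but we know of no criterion that separates monotonic from non-monotonic decay.

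More is known about closed regular systems. Prosen and \v Znidari\v c derived a Gaussian law \cite{PZ02}, whose decay time differs in general from that of Ref.~\cite{Goussev}, and a plateau for perturbations with vanishing time average \cite{PZ03}. Wang, Casati and Li \cite{WCL} used a semiclassical integral of the dephasing type \cite{Vanicek} to obtain an oscillating short-time exponent and a later decay rate that is periodic in the perturbation strength. An exponential regime was derived in Ref.~\cite{DG} by neglecting the mixing of eigenstates. These derivations carry no error bounds. Rigorous semiclassical results exist for coherent states \cite{CR} and for Zoll manifolds and flat tori \cite{MR}, but to our knowledge none describes the LE in an anharmonic well uniformly in time.

Our main result is a necessary and sufficient condition, Eq.~(\ref{criterion}), for the LE of a fast particle to decay monotonically however the potential is stretched along the direction of motion. It holds in any dimension $d$ and for phase shifts of any size. Applied to the Gaussian barriers of Ref.~\cite{Goussev}, it shows that narrowing the barrier eliminates non-monotonic decay altogether if and only if $d\ge4$. Our second result, Eq.~(\ref{alltime}), removes the restriction to short times in closed one-dimensional systems.

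Section~\ref{sec1d} treats one dimension: a free particle, a ring and a well. Section~\ref{secd} derives the criterion and its consequences, and Sec.~\ref{secconc} concludes. The longer estimates are given in Appendices~\ref{appA} and \ref{appB}. The mass is set to one throughout.

\section{Loschmidt echo in one dimension}
\label{sec1d}

\subsection{Free particle}
\label{secfree}

The estimate of this subsection is needed again in Sec.~\ref{secd}, so we allow for $d-1\ge0$ transverse coordinates $y$. Let $\hat H_1=\hat{\bf p}^2/2$, let $V(x,y)$ be a real Schwartz function, and take
\begin{equation}
\Psi_0=(\pi\sigma^2)^{-d/4}\exp\left(\frac{i}{\hbar}p_0(x-x_0)-\frac{(x-x_0)^2+|y|^2}{2\sigma^2}\right),\qquad p_0>0 .
\label{psi0}
\end{equation}
The phase collected along a straight path is
\begin{equation}
\chi(x,y)=\frac1{\hbar p_0}\int_{-\infty}^x dx'\,V(x',y).
\end{equation}
Direct calculation gives
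\begin{equation}
e^{i\chi}\hat H_2e^{-i\chi}-\hat H_1=-\hbar\nabla\chi\cdot(\hat{\bf p}-{\bf p}_0)+\frac{\hbar^2}{2}\left(i\nabla^2\chi+|\nabla\chi|^2\right).
\end{equation}
Free motion conserves $\|(\hat{\bf p}-{\bf p}_0)\Psi_1\|=\hbar\sqrt{d/2}/\sigma$. The right-hand side therefore maps $\Psi_1(t)$ to a vector of norm at most $\hbar^2K_\chi$, where
\[
K_\chi=\sqrt{d/2}\,\|\nabla\chi\|_\infty/\sigma+\tfrac12\|\nabla^2\chi\|_\infty+\tfrac12\|\nabla\chi\|_\infty^2 .
\]
We use Duhamel's formula to compare $\Psi_2$ with $\Psi_1$ up to a time $t_1$, and with $e^{-i\chi}\Psi_1$ afterwards. For $t\ge t_1$ this yields
\begin{equation}
\left|f(t)-\int dx\,dy\,|\Psi_1(t)|^2e^{-i\chi}\right|\le\frac1\hbar\int_0^{t_1}dt'\,\|V\Psi_1(t')\|+\|\chi\Psi_1(t_1)\|+\hbar K_\chi(t-t_1).
\label{duhamel}
\end{equation}

By the {\it fast-particle limit} we mean $p_0\to\infty$ with $\hbar$, $\sigma$, $\chi$ and the arrival time $t_a=-x_0/p_0>0$ fixed. The ratio of $V$ to the kinetic energy then tends to zero, as required in Ref.~\cite{Goussev}. No restriction is placed on the size of $\chi$ or on the ratio of the widths of the packet and the potential.

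Choose $t_1=t_a-p_0^{-1/2}$. When $|t-t_a|\ge p_0^{-1/2}$, the packet center is at least $\sqrt{p_0}$ away from the origin. On bounded time intervals $\|V\Psi_1\|$ is then smaller than any power of $1/p_0$. So are $\|\chi\Psi_1(t_1)\|$ and $|\dot f|\le\|V\Psi_1\|/\hbar$. When $|t-t_a|\le p_0^{-1/2}$, the right-hand side of Eq.~(\ref{duhamel}) is $O(p_0^{-1/2})$, and to the same accuracy the packet has the width $\sigma_a=\sigma[1+(\hbar t_a/\sigma^2)^2]^{1/2}$. Hence, uniformly on bounded time intervals,
\begin{equation}
M(t)=\mathcal M\big(p_0(t-t_a)\big)+O(p_0^{-1/2}),
\label{limit}
\end{equation}
with
\begin{equation}
\mathcal M(s)=\big|\langle\Phi(s+X)\rangle\big|^2,\qquad \Phi(x)=\big\langle e^{-i\chi(x,Y)}\big\rangle .
\label{calM}
\end{equation}
The brackets denote averages over $X$ and the components of $Y$, which are independent centered Gaussian variables of variance $\sigma_a^2/2$. Equation~(\ref{calM}) is the familiar eikonal approximation \cite{GR}, and the estimate is of the kind used in high-velocity scattering theory \cite{EW}.

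In one dimension $\Phi=e^{-i\chi}$ has unit modulus, so $\mathcal M(\pm\infty)=1$. If $V\ne0$, then $\Phi$ is not constant and $\mathcal M(s)<1$ at every finite $s$. A dip followed by a recovery thus occurs for every potential, whether or not the packet stays Gaussian.

\subsection{Closed systems}

We now take $\hat H_1=\hat p^2/2+U(q)$ and $V=\epsilon v(q)$ with a fixed smooth $v$. The initial state is the one-dimensional Gaussian (\ref{psi0}), centered at $q_0$, with classical energy $E_0$. We consider two settings. On a ring, $U=0$, and $v$ and $\Psi_0$ are made periodic. In a well, $U$ is smooth and tends to $+\infty$ as $|q|\to\infty$. It equals $E_0$ only at two simple turning points $q_\pm$, and $v$ has compact support in $(q_-,q_+)$.

We let $\hbar\to0$ with $q_0$, $p_0$ and $\sigma/\sqrt\hbar$ fixed and with $|\epsilon|\le\sqrt\hbar$. The constants implied by $O(\cdot)$ do not depend on $\hbar$, $\epsilon$ or $t$. The strength of the perturbation is measured by $\Theta=1+|\epsilon|/\hbar$.

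Let $(I,\varphi)$ be the unperturbed action-angle variables, with initial values $(I_0,\varphi_0)$ and, in a well, with $\varphi=0$ at the left turning point. We write $\omega(I)$ for the frequency and $\bar V(I)$ for the average of $V$ over an orbit. These functions and their derivatives are taken at $I_0$ unless an argument is shown. Define $\zeta$ and the coefficients $c_k$ by
\begin{equation}
\zeta(\varphi)=\frac1{\hbar\omega}\int_0^\varphi d\varphi'\,\big[V(q(I_0,\varphi'))-\bar V\big],\qquad e^{-i\zeta(\varphi)}=\sum_{k\in\mathbb Z}c_ke^{ik\varphi}.
\end{equation}
Let $E_n^0$ and $E_n^\epsilon$ be the levels of $\hat H_1$ and $\hat H_2$ near $E_0$, and let $b_n$ be the corresponding amplitudes of $\Psi_0$ in the eigenbasis of $\hat H_1$. Appendix~\ref{appA} fixes the phase conventions and proves that
\begin{equation}
M(t)=\Big|\sum_kc_kZ_k(t)\Big|^2+O\big(\Theta\sqrt\hbar\big),\qquad Z_k(t)=\sum_nb_{n+k}^*b_n\,e^{i(E^0_{n+k}-E^\epsilon_n)t/\hbar}.
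\label{alltime}
\end{equation}
In a well this holds {\it for all} $t$. On a ring it holds for $t$ up to any fixed power of $1/\hbar$, with $E_n^\epsilon$ the WKB levels of the right-moving states. The error is small whenever $|\epsilon|\ll\sqrt\hbar$, even if many levels are mixed. The diagonal approximation of Ref.~\cite{DG} amounts to setting $c_k=\delta_{k0}$.

For $t\ll1/\hbar$ the sum over $n$ can be carried out. We introduce $\varphi_t=\varphi_0+\omega t$ and
\begin{equation}
\Omega_k(I)=k\omega(I)-\frac{\bar V(I)}\hbar,\qquad \sigma_I^2=\frac{(\hbar p_0/\sigma)^2+(\sigma U'(q_0))^2}{2\omega^2}.
\label{sigmaI}
\end{equation}
Then, as also shown in Appendix~\ref{appA},
\begin{equation}
M(t)=|F(t)|^2+O\big(\Theta^{3/2}(\sqrt\hbar+\hbar t)\big),\qquad F(t)=\sum_kc_k\,e^{ik\varphi_t}\,e^{-(\sigma_I\Omega_k't)^2/2}.
\label{sumG}
\end{equation}

The short-time theory follows from Eq.~(\ref{sumG}). With $\xi$ a centered Gaussian variable of variance $\sigma_I^2$, we have
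\begin{equation}
F(t)=\big\langle\exp\big[-i\xi t\bar V'/\hbar-i\zeta(\varphi_t+\omega'\xi t)\big]\big\rangle .
\label{Fint}
\end{equation}
The Ehrenfest time is $t_{\rm E}=1/(\sigma_I|\omega'|)$. Linearizing $\zeta$ about $\varphi_t$ changes $F$ by at most $\frac12\|\zeta''\|_\infty(t/t_{\rm E})^2$, so that
\begin{equation}
|F(t)|^2=\exp\left\{-\Big(\frac{\sigma_It}{\hbar}\Big)^2\Big[\bar V'+\frac{\omega'}\omega\big(V(q(I_0,\varphi_t))-\bar V\big)\Big]^2\right\}+O\big(\Theta\,t^2/t_{\rm E}^2\big).
\label{short}
\end{equation}
An exponent of this form was obtained in Ref.~\cite{WCL}. At fixed energy the period $T$ changes, to first order, by $\Delta T=-\partial_E(T\bar V)$. Between crossings the square bracket therefore equals $-\omega\Delta T/T$, and Eq.~(\ref{short}) becomes the envelope $\exp[-(t/\tau)^2]$ of Ref.~\cite{Goussev}, with
\begin{equation}
\tau=\frac{\hbar T}{\omega\sigma_I|\Delta T|}.
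\end{equation}
If $\Delta T\neq0$ and $\hbar\ll|\epsilon|\ll\hbar^{2/3}$, the errors in Eqs.~(\ref{sumG}) and (\ref{short}) both vanish at $t\sim\tau$. This proves the envelope law in that range.

\subsection{Particle on a ring}

On a ring $\bar V$ does not depend on $I$. The term $k=0$ of Eq.~(\ref{sumG}) is then constant, and all other terms decay on the scale $t_{\rm E}$. For $\epsilon\sim\hbar$ the LE consequently leaves the Gaussian envelope and settles at $|c_0|^2$ for $t_{\rm E}\ll t\ll1/\hbar$. This is the freeze of Ref.~\cite{PZ03}. For a short barrier $\zeta$ is a sawtooth, and the plateau equals $[\sin(\pi\nu)/\pi\nu]^2$. Here $\nu=\bar V/\hbar\omega$ is the level shift in units of the level spacing.

\subsection{Particle in a well}

\subsubsection{Harmonic oscillator}

Since $\omega'=0$, Eq.~(\ref{Fint}) gives $|F(t)|^2=\exp[-(t/\tau)^2]$ exactly. In the present scaling the dips lie within the error term of Eq.~(\ref{sumG}).

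\subsubsection{Anharmonic oscillator}

For $\omega'\ne0$ put $\mu=\bar V'/\hbar\omega'$, so that $\Omega_k'=\omega'(k-\mu)$. We keep $\epsilon/\hbar$ fixed. Since $\sum_k|c_k|^2=1$, the Cauchy--Schwarz inequality gives, for any $k$,
\begin{equation}
\Big|\,|F(t)|-|c_k|\,e^{-(k-\mu)^2t^2/2t_{\rm E}^2}\Big|^2\le\sum_{k'\ne k}e^{-(k'-\mu)^2t^2/t_{\rm E}^2}.
\label{late}
\end{equation}
The published Gaussian laws all have the form $\exp[-(k-\mu)^2t^2/t_{\rm E}^2]$. Reference~\cite{Goussev} has $k=\nu$, Ref.~\cite{PZ02} has $k=0$, and Ref.~\cite{WCL} takes the integer nearest to $\mu$. Equation~(\ref{late}) shows that the last choice governs $F$ for $t\gg t_{\rm E}$, provided this integer is unique and $c_k\ne0$. It also supplies the prefactor $|c_k|^2$, which is not evaluated in Ref.~\cite{WCL}.

As an example, take $U=U_0\tanh^2q$, made confining at energies above $E_0=U_0/2$, and a short barrier at $q=0$. Here $\omega=\sqrt{2(U_0-E)}$ and $\bar V\propto\omega/\sqrt E$, so that $\mu=2\nu$. At $\mu=2$ the function $\zeta$ has period $\pi$ and equals $-\varphi$ for $|\varphi|<\pi/2$, which gives $c_2=2/\pi$. The LE stops decaying at $4/\pi^2$, although the envelope $\exp[-(t/\tau)^2]$ tends to zero.

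Equation~(\ref{alltime}) also reaches times $t\sim1/\hbar$, at which the levels are resolved. If $\mu$ is irrational, then for all integers $k$ and $j\ge1$ (see Appendix~\ref{appA})
\begin{equation}
\lim_{\hbar\to0}M(t_{kj})=\frac{|c_k|^2}{\sqrt{1+(\sigma_I^2\,\Omega_k''\,t_{kj})^2}},\qquad t_{kj}=\frac{2\pi j}{\hbar\,|\omega'(k-\mu)|}.
\label{revival}
\end{equation}
The product $\sigma_I^2t_{kj}$ does not depend on $\hbar$, so these revivals have finite heights. The Gaussian laws, including the algebraically modified one of Ref.~\cite{WCL}, give zero in the same limit. Recurrences of the LE are known in near-integrable systems \cite{SL} and, as echo resonances, for $\mu=0$ \cite{PZ03}. Equation~(\ref{revival}) shows that every harmonic with $c_k\neq0$ has its own sequence of them.

\section{Beyond one dimension}
\label{secd}

We return to the fast free particle of Sec.~\ref{secfree}, now in arbitrary dimension. By a {\it stretching} of the potential we mean
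\begin{equation}
V(x,y)\to g'(x)\,V(g(x),y),
\end{equation}
where $g$ is a smooth increasing bijection of the real line, affine near $\pm\infty$. It changes the longitudinal profile, preserves the total phase along each straight path, and replaces $\Phi(x)$ by $\Phi(g(x))$.

{\it The function $\mathcal M(s)$ is non-increasing for every stretching of $V$ if and only if}
\begin{equation}
|\Phi(x_1)-\Phi(x_2)|^2\le|\Phi(x_1)|^2-|\Phi(x_2)|^2\qquad\text{\it for all }x_1<x_2 .
\label{criterion}
\end{equation}
Geometrically, $\Phi(x_2)$ must lie in the disk whose diameter joins $0$ to $\Phi(x_1)$. In particular, Eq.~(\ref{criterion}) guarantees monotonic decay for $V$ itself.

We first prove necessity. Suppose that Eq.~(\ref{criterion}) fails for some $x_1<x_2$. Choose stretchings for which $g(x)$ tends to $x_1$ at every $x<0$ and to $x_2$ at every $x>0$. By dominated convergence,
\begin{equation}
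\mathcal M(s)\to\big|(1-P)\,\Phi(x_1)+P\,\Phi(x_2)\big|^2,
\label{thin}
\end{equation}
where $P={\rm Prob}(s+X>0)$ increases from $0$ to $1$ with $s$. The derivative of the right-hand side with respect to $P$, at $P=1$, is
\[
|\Phi(x_1)-\Phi(x_2)|^2-|\Phi(x_1)|^2+|\Phi(x_2)|^2>0 .
\]
Hence there are $s_1<s_2$ with $\mathcal M(s_1)<\mathcal M(s_2)$ in the limit. This strict inequality persists for stretchings close to the limit.

We now prove sufficiency. Equation~(\ref{criterion}) is invariant under stretching, so it is enough to treat $V$ itself. Choose the unit of length so that $X$ has unit variance. Let $\rho(c)$ be its density, $Q(c)={\rm Prob}(X>c)$, and $X'$ an independent copy of $X$. With $N=|\Phi|^2$ and $D=|\Phi(s+X)-\Phi(s+X')|^2$ we have $\mathcal M=\langle N(s+X)\rangle-\frac12\langle D\rangle$. Gaussian integration by parts gives
\begin{equation}
\frac{d\mathcal M}{ds}=\langle N'(s+X)\rangle-\tfrac12\langle(X+X')D\rangle .
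\end{equation}
By Eq.~(\ref{criterion}), $N'\le0$, and $D$ is at most the integral of $|N'(s+c)|$ over $c$ between $X$ and $X'$. As $D\ge0$, only negative values of $X+X'$ can contribute to growth. Writing $z_\pm=\max(\pm z,0)$, we obtain
\begin{equation}
\frac{d\mathcal M}{ds}\le\int dc\,|N'(s+c)|\,\big[W(c)-\rho(c)\big],\qquad W(c)=\big\langle(X+X')_-\,{\bf 1}_{X<c<X'}\big\rangle .
\end{equation}
Let $c\ge0$. On the event $X'>c$ we have $(X+X')_-\le-X\,{\bf 1}_{X<-c}$, and therefore $W(c)\le\rho(c)Q(c)$. The substitution $(X,X')\to(-X',-X)$ shows that $W(-c)=\langle(X+X')_+{\bf 1}_{X<c<X'}\rangle$. Thus
\begin{equation}
W(-c)=W(c)+\big\langle(X+X')\,{\bf 1}_{X<c<X'}\big\rangle=W(c)+\rho(c)\big[1-2Q(c)\big]\le\rho(-c)Q(-c).
\end{equation}
So $W\le\rho Q$ on the whole line, and
\begin{equation}
\frac{d\mathcal M}{ds}\le-\int dc\,|N'(s+c)|\,\rho(c)\big[1-Q(c)\big]\le0 .
\end{equation}
This completes the proof. The decay is strict unless $\Phi\equiv1$.

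Consider next a separable barrier, $V=\hbar p_0\theta\,h(x)G(y)$, with $h\ge0$, $\int h\,dx=1$ and $0\le G\le1$. The sign of the phase shift $\theta$ does not affect $\mathcal M$, and we take $\theta>0$. Put
\begin{equation}
\phi(u)=\big\langle e^{iuG(Y)}\big\rangle=\phi_1(u)+i\phi_2(u),\qquad \kappa=\frac{\langle G\rangle^2}{\langle G^2\rangle}.
\end{equation}
The ratio $\kappa\le1$ measures the fraction of the packet's cross section that the barrier covers. Since $\Phi(x)=\phi^*(\theta\int_{-\infty}^xh)$, Eq.~(\ref{criterion}) reads
\begin{equation}
[\phi_1(w)-\phi_1(u)]\,\phi_1(u)+[\phi_2(w)-\phi_2(u)]\,\phi_2(u)\ge0\qquad\text{for }0\le w\le u\le\theta .
\label{sep}
\end{equation}
The left-hand side equals
\[
\int_w^udz\,\big[\langle G\sin zG\rangle\langle\cos uG\rangle-\langle G\cos zG\rangle\langle\sin uG\rangle\big].
\]
For $\theta\le\pi/2$ the integrand is at least $z\langle G^2\rangle\sin\theta\cos\theta/\theta-u\langle G\rangle^2$. Because $\int_w^uz\,dz\ge u(u-w)/2$, the decay is monotonic for every profile $h$ whenever $\theta\le\pi/2$ and
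\begin{equation}
\kappa\le\frac{\sin2\theta}{4\theta}.
\end{equation}
Conversely, at $w=0$ and $u=\theta$ the left-hand side of Eq.~(\ref{sep}) is $\theta^2\langle G^2\rangle(\frac12-\kappa)+O(\theta^4)$. Uniform compression of the barrier leads to Eq.~(\ref{thin}) with $x_1=-\infty$ and $x_2=+\infty$. A sufficiently weak and short barrier with $\kappa>\frac12$ therefore gives non-monotonic decay. {\it For weak separable barriers the sharp threshold is $\kappa=\frac12$, in every dimension.} Quasi-one-dimensional systems are the extreme case $\kappa\to1$.

Finally we turn to the barriers of Ref.~\cite{Goussev},
\begin{equation}
V=V_0\exp\left(-\frac{x^2}{\gamma^2}-\frac{|y|^2}{\delta^2}\right),\qquad \theta=\frac{\sqrt\pi\,\gamma|V_0|}{\hbar p_0}.
\end{equation}
Let $d\ge2$, $\alpha=(d-1)/2$ and $\beta=\delta^2/\sigma_a^2$. The variable $-\ln G=|Y|^2/\delta^2$ has a gamma distribution with shape $\alpha$ and rate $\beta$, so that
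\begin{equation}
\langle G\rangle=\Big(\frac{\beta}{1+\beta}\Big)^{\alpha},\qquad \kappa=\big[1-(1+\beta)^{-2}\big]^\alpha .
\label{kappa}
\end{equation}
The threshold $\kappa=\frac12$ lies at $\beta=2/\sqrt3-1$ for $d=2$ and at $\beta=\sqrt2-1$ for $d=3$. These values correspond to $\delta\approx0.39\,\sigma_a$ and $\delta\approx0.64\,\sigma_a$.

The recovery need not be small. For $d=3$ and $\delta=\sigma_a$ the variable $G$ is uniform on $[0,1]$, and $\phi(\pi)=2i/\pi$. By Eq.~(\ref{thin}), a short barrier with $\theta=\pi$ makes the LE fall to $4/(4+\pi^2)\approx0.29$ and then rise to $4/\pi^2\approx0.41$.

Allowing arbitrary phase shifts brings out a critical dimension. {\it For $d\le3$ and every $\delta/\sigma_a>0$, there are $\gamma$ and $\theta$ for which $\mathcal M$ is non-monotonic. For every $d\ge4$ there is $\beta_d>0$ such that, if $\beta<\beta_d$, then $\mathcal M$ decreases monotonically for all $\gamma$ and all $\theta$.}

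The case $d=1$ was settled in Sec.~\ref{secfree}. For $d\ge2$ we write
\begin{equation}
\phi=\mathcal NA_\beta,\qquad \phi'=i\mathcal NA_{\beta+1},\qquad A_b(u)=\int_0^1dz\,z^{b-1}(-\ln z)^{\alpha-1}e^{iuz},
\label{Ab}
\end{equation}
with $\mathcal N=\beta^\alpha/\Gamma(\alpha)$. The integrand is analytic in the upper half plane. We deform the contour into the half lines $z=i\eta/u$ and $z=1+i\eta/u$, with $\eta>0$. Dominated convergence on each of them gives, as $u\to\infty$,
\begin{equation}
A_b(u)=\Gamma(b)\,e^{i\pi b/2}\,\frac{(\ln u)^{\alpha-1}}{u^{b}}\,[1+o(1)]+\Gamma(\alpha)\,e^{-i\pi\alpha/2}\,\frac{e^{iu}}{u^{\alpha}}\,[1+o(1)],
\label{asym}
\end{equation}
uniformly for $b$ in compact subsets of $(0,\infty)$. The first term comes from paths through the flanks of the barrier, and the second from paths through its top.

Let $d=2$ or $3$, so that $\frac12\le\alpha\le1$. If $\beta\ge\frac12$, then $\kappa\ge\frac59$, and a weak short barrier gives non-monotonic decay. If $\beta<\frac12$, then $\beta<\alpha<\beta+1$. The first term of Eq.~(\ref{asym}) then dominates $\phi$, while the second dominates $\phi'$. Hence $\arg(\phi'/\phi)=u+{\rm const}+o(1)$, and $d|\phi|^2/du$ changes sign infinitely often. For a long barrier,
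\begin{equation}
\lim_{\gamma\to\infty}\mathcal M(\gamma z)=\big|\phi\big(\tfrac12\theta\,{\rm erfc}(-z)\big)\big|^2 .
\end{equation}
Taking $\theta$ and then $\gamma$ large, we obtain arbitrarily many minima and maxima in a single crossing.

For $d\ge4$ we have $\alpha\ge\frac32$, and at small $\beta$ the oscillating term is subdominant in both $\phi$ and $\phi'$. Appendix~\ref{appB} shows that Eq.~(\ref{sep}) then holds for all $0\le w\le u<\infty$, which proves the second half of the statement.

These results do not conflict with the simulations of Ref.~\cite{Goussev}, which were made at a single pair of values of $\gamma$ and $V_0$. They show that the conclusion drawn from those simulations does not extend to all barriers.

\section{Conclusions}
\label{secconc}

We have found an exact condition for the LE of a fast wave packet to decay monotonically under every stretching of a localized potential. Non-monotonic decay does not require a quasi-one-dimensional geometry. A weak short barrier produces it as soon as $\kappa>\frac12$. In two and three dimensions a long Gaussian barrier with a large phase shift produces it however narrow the barrier is, and this ceases to be true in four dimensions.

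These statements concern the limiting curve $\mathcal M$. By Eq.~(\ref{limit}), non-monotonicity carries over to the exact LE at large finite $p_0$, while monotonicity carries over up to $O(p_0^{-1/2})$. We have not determined the optimal value of $\beta_d$.

For a one-dimensional well with $|\epsilon|\ll\sqrt\hbar$ we have proved a formula for the LE that holds at all times. It identifies the regimes of the earlier Gaussian laws and yields the revivals (\ref{revival}). Its extension to stronger perturbations remains open.

\appendix

\section{Semiclassical estimates for closed systems}
\label{appA}

We use the standard all-orders WKB theory of a regular energy curve \cite{WKB}, in the following form. Let $I_n=\hbar(n+\frac12)$ in a well and $I_n=\hbar n$ on a ring, and put $\xi_n=I_n-I_0$. For the potential $U+\lambda v$, let $p(q,I,\lambda)>0$ be the momentum on the orbit of action $I$. Let $S(q,I,\lambda)$ be its integral from the left turning point, or from $q=0$ on the ring.

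In a well, fix a compact subinterval of $(q_-,q_+)$ containing the support of $v$ and a neighborhood of $q_0$. There is $r>0$ such that, for $|\lambda|\le r$ and $|\xi_n|\le2r$, the eigenvalues and real normalized eigenfunctions of $\hat H_1+\lambda v$ satisfy, on this interval,
\begin{equation}
E_n^\lambda=\mathcal E(I_n,\lambda,\hbar)+O(\hbar^\infty),\qquad \psi_n^\lambda={\rm Re}\big[a(q,I_n,\lambda,\hbar)\,e^{iS(q,I_n,\lambda)/\hbar}\big]+O(\hbar^\infty).
\label{wkb}
\end{equation}
The functions $\mathcal E$ and $a$ are smooth in all arguments down to $\hbar=0$, where $a=e^{-i\pi/4}\sqrt{2\omega/\pi p}$. Smoothness in $\lambda$ holds because the expansion coefficients are obtained by quadratures. The function $\mathcal E$ differs from the classical energy by $\hbar^2$ times a smooth function. The $\lambda$-derivative of the classical energy at fixed $I$ is the orbit average of $v$.

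On a ring the same construction gives periodic functions $\psi_n^\lambda=ae^{iS/\hbar}$ that solve the eigenvalue equation up to $O(\hbar^\infty)$. At $\lambda=0$ they are normalized plane waves.

\subsection{Initial state}

Cutting $\Psi_0$ off smoothly outside a neighborhood of $q_0$ changes it by $O(\hbar^\infty)$. After this, $\|(\hat H_1-E_0)^\ell\Psi_0\|=O(\hbar^{\ell/2})$ for every $\ell$. Levels outside the window $\mathcal W=\{n:|\xi_n|\le r\}$ thus carry a weight $O(\hbar^\infty)$. We set $b_n=\langle\psi_n^0|\Psi_0\rangle$ in $\mathcal W$ and $b_n=0$ elsewhere.

Only the exponential $e^{-iS/\hbar}$ contributes to $b_n$, since the other has no stationary point. Substitute $q=q_0+\sqrt\hbar\,z$ and $\xi_n=\sqrt\hbar\,\eta$. Up to a constant, the phase of the integrand is
\[
-n\varphi_0-\tfrac12\big(S_{qq}z^2+2S_{qI}z\eta+S_{II}\eta^2\big)+O\big(\sqrt\hbar\,(|z|+|\eta|)^3\big),
\]
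with $S_{qq}=-U'(q_0)/p_0$ and $S_{qI}=\omega/p_0$. After $\hbar^{1/4}e^{-in\varphi_0}$ is factored out, the integral is smooth in the parameter $\sqrt\hbar$. Since $\partial_q\partial_IS>0$, each integration by parts in $z$ gains a factor $1/|\eta|$, both in the integral and in its derivative with respect to $\sqrt\hbar$. The Gaussian absorbs the resulting powers of $z$. Hence, up to a common phase and for every $\ell$,
\begin{equation}
b_n=\hbar^{1/4}e^{-in\varphi_0}\Big[B(\eta)+O\big(\sqrt\hbar\,(1+|\eta|)^{-\ell}\big)\Big].
\end{equation}
Here $B$ is the Gaussian obtained from the quadratic phase, and $|B|^2\propto e^{-\xi_n^2/2\sigma_I^2}$ with $\sigma_I$ given by Eq.~(\ref{sigmaI}).

We identify a sequence $b_n$ with the function $\sum_nb_ne^{in\varphi}$, and put $P_n=\hbar(2\pi\sigma_I^2)^{-1/2}e^{-\xi_n^2/2\sigma_I^2}$. It follows that
\begin{equation}
\|\xi b\|=O(\sqrt\hbar),\qquad \big\|(e^{i\varphi}-e^{i\varphi_0})b\big\|=O(\sqrt\hbar),\qquad \sum_n\big||b_n|^2-P_n\big|=O(\sqrt\hbar).
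\label{bprop}
\end{equation}

\subsection{Relation between the two bases}

Define $J_\lambda b=\sum_{n\in\mathcal W}b_n\psi_n^\lambda$. We show that
\begin{equation}
\big\|J_\epsilon\tilde b-J_0e^{-i\zeta}\tilde b\big\|=O\big(|\epsilon|/\sqrt\hbar\big)\qquad\text{whenever }|\tilde b_n|=|b_n|\text{ for all }n .
\label{lemma}
\end{equation}
The bound does not depend on the phases of $\tilde b_n$, and this is why Eq.~(\ref{alltime}) is uniform in time.

In a well the spectrum is simple, and
\[
\partial_\lambda\psi_n^\lambda=\sum_{m\ne n}\frac{v_{mn}}{E_n^\lambda-E_m^\lambda}\,\psi_m^\lambda,\qquad v_{mn}=\langle\psi_m^\lambda|v|\psi_n^\lambda\rangle .
\]
For $m=n+k$ and $|\xi_m|,|\xi_n|\le2r$, Eq.~(\ref{wkb}) gives
\begin{equation}
v_{mn}=\tfrac12{\rm Re}\int dq\,v\,a(I_m)a^*(I_n)\,e^{ik\bar\varphi}+O(\hbar^\infty),\qquad \bar\varphi=\frac{S(q,I_m,\lambda)-S(q,I_n,\lambda)}{I_m-I_n}.
\end{equation}
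The function $\bar\varphi$ is smooth and $\partial_q\bar\varphi>0$. With $\bar\varphi$ as integration variable, the integral is the Fourier transform at $k$ of a smooth compactly supported function that depends smoothly on $(I_m,I_n,\lambda,\hbar)$. At $(I_0,I_0,0,0)$ the expression equals the Fourier coefficient $v_k$ of $v(q(I_0,\varphi))$, which is Heisenberg's correspondence rule. Therefore
\begin{equation}
\frac{v_{mn}}{E_n^\lambda-E_m^\lambda}=-\frac{v_k}{k\hbar\omega}+O\left(\frac{\hbar+|\lambda|+|\xi_n|+|\xi_m|}{\hbar\,|k|^3}\right).
\label{entries}
\end{equation}
The first term is the matrix element of multiplication by $\Lambda=-i\zeta/\epsilon$. The diagonal of $\Lambda$ vanishes because $\zeta$ is odd.

Consider the matrix of $\partial_\lambda J_\lambda-J_\lambda\Lambda$, with rows labeled by $\psi_m^\lambda$. If $m,n\in\mathcal W$, its entries are bounded by the remainder in Eq.~(\ref{entries}). The same bound holds if only one index is in $\mathcal W$ and $|\xi_m|\le2r$, because then $|\xi_n|+|\xi_m|\ge r$. In rows with $|\xi_m|>2r$ only columns $n\in\mathcal W$ contribute, and the energy denominators are bounded away from zero. There we use
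\[
\sum_m|v_{mn}|^2(E_m^\lambda-E_n^\lambda)^2=\big\|[\hat H_1,v]\psi_n^\lambda\big\|^2=O(\hbar^2).
\]
As $\mathcal W$ has $O(1/\hbar)$ elements, this block has Hilbert--Schmidt norm $O(\sqrt\hbar)$. Using $|\xi_m|\le|\xi_n|+\hbar|k|$ and Young's convolution inequality, we find, for any sequence $u$,
\begin{equation}
\|(\partial_\lambda J_\lambda-J_\lambda\Lambda)u\|=O(\hbar^{-1})\,\big\|(\hbar+|\lambda|+|\xi|)u\big\| .
\label{gen}
\end{equation}
Take $u=e^{(\epsilon-\lambda)\Lambda}\tilde b$ with $\lambda$ between $0$ and $\epsilon$. Since $\xi=-i\hbar\partial_\varphi+{\rm const}$, we have $\|\xi u\|\le\|\xi b\|+O(\epsilon)=O(\sqrt\hbar)$. The left-hand side of Eq.~(\ref{gen}) is now $\|\partial_\lambda(J_\lambda u)\|$, and integration over $\lambda$ proves Eq.~(\ref{lemma}).

On a ring we let $J_0$ be the full Fourier series. We have $\psi_n^\epsilon=R(q,I_n)\psi_n^0$ with a smooth $R$ and $\partial_IR=O(\epsilon/\hbar)$. Since $\epsilon\,\partial_\lambda S(q,I_0,0)=-\hbar\zeta$, also $R(q,I_0)=e^{-i\zeta}+O(|\epsilon|+\epsilon^2/\hbar)$. Write $R(q,I_n)-R(q,I_0)$ as an integral of $\partial_IR$ and exchange this integral with the sum over $n$. By Parseval's identity its contribution has norm at most
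\[
O(|\epsilon|/\hbar)\int dI\,\Big(\sum_{|\xi_n|\ge|I-I_0|}|b_n|^2\Big)^{1/2}=O\big(|\epsilon|/\sqrt\hbar\big),
\]
and Eq.~(\ref{lemma}) follows again.

Now $\zeta'=O(\epsilon/\hbar)$, so the second relation in Eq.~(\ref{bprop}) gives $e^{-i\zeta}b=e^{-i\zeta(\varphi_0)}b+O(\Theta\sqrt\hbar)$. Equation~(\ref{lemma}) with $\tilde b=b$ then gives $\Psi_0=e^{i\zeta(\varphi_0)}J_\epsilon b+O(\Theta\sqrt\hbar)$. Evolution under $\hat H_2$ preserves the norm of the error and replaces $b_n$ by $\tilde b_n=b_ne^{-iE_n^\epsilon t/\hbar}$. On the ring it adds an error $t\,O(\hbar^\infty)$. We apply Eq.~(\ref{lemma}) to this $\tilde b$ and take the overlap with $\Psi_1(t)$. The result is Eq.~(\ref{alltime}).

\subsection{Summation over levels}

Let $K_k=|k|+\Theta$ and suppose first that $|k|\le\hbar^{-1/2}$. By Eq.~(\ref{bprop}), replacing $b_{n+k}^*b_n$ by $e^{ik\varphi_0}P_n$ changes $Z_k$ by $O(K_k\sqrt\hbar)$. Taylor expansion of $\mathcal E$ gives
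\begin{equation}
\frac{E_{n+k}^0-E_n^\epsilon}{\hbar}=\Omega_k(I_n)+\tfrac12\hbar\omega'k^2+\varpi+O\big(\hbar K_k^2|\xi_n|+\hbar^2K_k^3\big),
\label{freq}
\end{equation}
where $\varpi$ is independent of $n$ and $k$. Dropping the remainder and linearizing $\Omega_k$ about $I_0$ changes $Z_k$ by $O(K_k\hbar t)$. If $\hbar t|\Omega_k'|\le\pi$, Poisson summation gives
\[
\sum_nP_ne^{i\Omega_k'\xi_nt}=e^{-(\sigma_I\Omega_k't)^2/2}+O(\hbar^\infty).
\]
For $\omega'\neq0$ we also replace $k^2$ by $\mu^2$ in Eq.~(\ref{freq}). The cost is at most
\[
\tfrac12\hbar t\,|\omega'(k^2-\mu^2)|\,e^{-(k-\mu)^2t^2/2t_{\rm E}^2}=O(K_k\sqrt\hbar).
\]
Thus, up to a phase factor common to all $k$,
\begin{equation}
Z_k=e^{ik\varphi_t}e^{-(\sigma_I\Omega_k't)^2/2}+O\big(K_k(\sqrt\hbar+\hbar t)\big).
\end{equation}
If $|k|>\hbar^{-1/2}$ or $\hbar t|\Omega_k'|>\pi$, this holds trivially because $|Z_k|\le1$. Parseval's identity for $(e^{-i\zeta})''$ gives $\sum_kK_k^4|c_k|^2=O(\Theta^4)$, while $\sum_kK_k^{-2}=O(1/\Theta)$. Hence $\sum_kK_k|c_k|=O(\Theta^{3/2})$, which proves Eq.~(\ref{sumG}).

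For Eq.~(\ref{revival}), fix $\epsilon/\hbar$ and an integer $k'$, and set $t=t_{kj}$, so that $\hbar t$ is constant. By Eq.~(\ref{freq}),
\begin{equation}
|Z_{k'}|=\Big|\sum_nP_n\exp\big(i\Omega_{k'}'\xi_nt+\tfrac i2\Omega_{k'}''\xi_n^2t\big)\Big|+O(\sqrt\hbar).
\end{equation}
From one $n$ to the next the linear phase advances by $\pm2\pi j(k'-\mu)/(k-\mu)$. For $k'\ne k$ this is an irrational multiple of $2\pi$, and summation by parts gives $Z_{k'}\to0$. For $k'=k$ it is an integer multiple, and the sum is a Riemann sum for a Gaussian integral of modulus $|1-i\sigma_I^2\Omega_k''t|^{-1/2}$. Since $\sum_{k'}|c_{k'}|<\infty$ and $|Z_{k'}|\le1$, the limit may be taken term by term in Eq.~(\ref{alltime}).

\section{Narrow Gaussian barriers in four or more dimensions}
\label{appB}

Fix $\alpha\ge\frac32$ and let $0<\beta\le\frac14$. Since $\beta+1\le\frac54<\alpha$, Eqs.~(\ref{Ab}) and (\ref{asym}) give
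\begin{equation}
\arg[-\phi'(u)]=\frac{\pi\beta}2+o(1)\qquad(u\to\infty),
\label{arg}
\end{equation}
uniformly in $\beta$. There is thus $u_0>0$, independent of $\beta$, such that $|\phi_2'|\le-\phi_1'$ for $u\ge u_0$.

For $u\le u_0$ we use $-\phi_1'=\mathcal N\,{\rm Im}A_{\beta+1}$. At $\beta=0$, integration by parts gives
\begin{equation}
\frac{{\rm Im}A_1(u)}{u}=(\alpha-1)\int_0^1\frac{dz}z\,(-\ln z)^{\alpha-2}\,\frac{1-\cos uz}{u^2}>0,
\end{equation}
including in the limit $u\to0$. By continuity and compactness there is $c>0$ such that $-\phi_1'(u)\ge c\mathcal Nu$ on $[0,u_0]$ for all small $\beta$. Also $|\phi_2'|\le\mathcal NA_1(0)=\mathcal N\Gamma(\alpha)$. We integrate these bounds from $w$ to $u$, splitting the interval at $u_0$ if necessary, and obtain
\begin{equation}
\min(u,u_0)\,|\phi_2(w)-\phi_2(u)|\le K\,[\phi_1(w)-\phi_1(u)]\qquad(0\le w\le u).
\label{B1}
\end{equation}
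The constant $K=\max\{2\Gamma(\alpha)/c,\,u_0\}$ is independent of $\beta$.

It remains to show that, for small $\beta$,
\begin{equation}
K\,|\phi_2(u)|\le\min(u,u_0)\,\phi_1(u)\qquad(u\ge0).
\label{B2}
\end{equation}
By Eq.~(\ref{arg}) there is $u_1\ge u_0$ such that, for $u\ge u_1$ and all small $\beta$, the number $-\phi'(u)$ lies in the convex sector $K|{\rm Im}\,z|\le u_0\,{\rm Re}\,z$. So does $\phi(u)=-\int_u^\infty\phi'(u')\,du'$, which proves Eq.~(\ref{B2}) for $u\ge u_1$. For $u\le u_1$ we have $|\phi_2|\le u\langle G\rangle$ and $\phi_1\ge1-u_1\langle G\rangle$. By Eq.~(\ref{kappa}), $\langle G\rangle\to0$ as $\beta\to0$, so Eq.~(\ref{B2}) holds there too.

Multiplying Eqs.~(\ref{B1}) and (\ref{B2}) gives
\[
|\phi_2(w)-\phi_2(u)|\,|\phi_2(u)|\le[\phi_1(w)-\phi_1(u)]\,\phi_1(u).
\]
This implies Eq.~(\ref{sep}) for every $\theta$.

\end{document}
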